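\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bfE{{\mathbf E}}
\newcommand\bfP{{\mathbf P}}
\newcommand\bfQ{{\mathbf Q}}
\newcommand\cG{{\mathcal G}}
\newcommand\cN{{\mathcal N}}
\newcommand\sW{{\mathsf W}}
\newcommand\sB{{\mathsf B}}
\newcommand\rd{{\mathrm d}}
\newcommand\HS{{\mathrm{HS}}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A criterion for quenched normal approximation]{A necessary and sufficient condition for quenched normal approximation}
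\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider i.i.d.\ compositions of measure-preserving maps, and an observable satisfying Gordin's condition for the averaged Koopman or transfer operator. We prove that the quenched invariance principle, with convergence of second moments, holds if and only if the quenched variance converges. This happens if and only if the top eigenvalue of an explicit annealed covariance operator is $o(1/\log\log n)$. When the averaged operator has a spectral gap on $L^2$, the same condition characterizes the quenched central limit theorem itself, for every square-integrable observable. No smoothness or fiberwise mixing is assumed. We also exhibit a real-analytic family of volume-preserving systems in which the quenched central limit theorem holds for almost every parameter and fails for a generic one, although the annealed process is i.i.d.\ and the two-point motion is ergodic.
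\end{abstract}

\maketitle

\section{The problem}\label{sec:problem}

Let $(X,\mathcal B,\mu)$ and $(\Omega_0,\mathcal E,\bP_0)$ be standard probability spaces, and let $T_a:X\to X$, $a\in\Omega_0$, be maps such that $(a,x)\mapsto T_ax$ is measurable. A sequence $\omega=(\omega_1,\omega_2,\dots)$ of elements of $\Omega_0$ determines the compositions $\varphi(n,\omega)=T_{\omega_n}\circ\dots\circ T_{\omega_1}$. We denote the law of $\omega$ by $\bP$, the corresponding expectation by $\bE$, and the left shift by $\tau$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For a real-valued $f\in L^2(\mu)$ with $\mu(f)=0$, put
\[
S_n=\sum_{i=0}^{n-1}f\circ\varphi(i,\omega),\qquad W_n=\frac{S_n}{\sqrt n},\qquad \sigma_n^2(\omega)=\mu(W_n^2).
\]
Let $\sW_n\in C[0,1]$ be the polygonal path with $\sW_n(m/n)=S_m/\sqrt n$, $0\le m\le n$.

\medskip
\noindent{\bf Standing Assumption (SA1).} The $\omega_i$ are independent with law $\bP_0$, and every $T_a$ preserves $\mu$. The averaged Koopman operator $Pg=\int g\circ T_a\,\rd\bP_0(a)$ fixes only the constants in $L^2(\mu)$.\hfill$\blacksquare$

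\medskip
The adjoint $P^*$ is the averaged transfer operator. It has the same fixed vectors as $P$.

\medskip
\noindent{\bf Standing Assumption (SA2).} {\bf Gordin's condition} holds in one of the two time directions: for some $u\in L^2(\mu)$, either $f=u-Pu$ (the \emph{forward case}) or $f=u-P^*u$ (the \emph{backward case}). We take $\mu(u)=0$.\hfill$\blacksquare$

\medskip
This is the classical hypothesis for the annealed central limit theorem~\cite{GL}. It holds if $\sum_n\|P^nf\|$ or $\sum_n\|P^{*n}f\|$ is finite, so it follows from the usual spectral estimates on H\"older, bounded variation or Sobolev spaces. We say that $P$ has a \emph{spectral gap} if some power of $P$ has norm at most $\frac12$ on the mean-zero functions in $L^2(\mu)$. In that case (SA2) holds for every $f$.

Under (SA1) and (SA2), the limit $\sigma^2=\lim_n\bE\sigma_n^2$ exists, and the law of $W_n$ under $\bP\otimes\mu$ tends to $\cN(0,\sigma^2)$. The \emph{quenched CLT} asserts that the law of $W_n$ under $\mu$ tends to $\cN(0,\sigma^2)$ for almost every $\omega$. Let $\sB$ be a standard Brownian motion. Let $\rho_n(\omega)$ be the quadratic Wasserstein distance, on $C[0,1]$ with the supremum norm, between the law of $\sW_n$ under $\mu$ and the law of $\sigma\sB$. By the \emph{quenched invariance principle} we mean that $\rho_n\to0$ almost surely. Recall that $\rho_n\to0$ is equivalent to weak convergence together with $\mu(\|\sW_n\|_\infty^2)\to E\|\sigma\sB\|^2_\infty$; see~\cite[Theorem~6.9]{Villani}.

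In order to understand why quenched CLTs hold, Hella and Stenlund~\cite{HS} divided the proof into three tasks:
\begin{enumerate}
\item the law of $W_n$ under $\mu$ approaches $\cN(0,\sigma_n^2)$ almost surely;
\item $\sigma_n^2-\bE\sigma_n^2\to0$ almost surely;
\item $\bE\sigma_n^2$ converges.
\end{enumerate}
They carried out the last two under uniform fiberwise decay of correlations, and relied on other work for the first. We show that under (SA1) and (SA2) \emph{the second task implies the first}, and we determine exactly when it can be accomplished. Define
\begin{equation}\label{eq:kappa}
\kappa_n=\sup_{\|g\|\le1}\bE\bigl[\mu(gW_n)^2\bigr]
\qquad\text{and}\qquad
\Lambda=\limsup_{n\to\infty}\,\kappa_n\log\log n .
\end{equation}
In the backward case, $gW_n$ is to be replaced by $(g\circ\varphi(n,\omega))W_n$. In the forward case, $\kappa_n$ is the top eigenvalue of the annealed kernel $\bE[W_n(x)W_n(y)]$. It measures how much the quenched mean of $W_n$ can depend on $\omega$ when the initial density is changed. Our main result is that
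\[
\text{quenched invariance principle}
\iff \sigma_n^2\text{ converges a.s.}
\iff \Lambda=0 .
\]
If $P$ has a spectral gap, these statements are also equivalent to the quenched CLT.

\begin{remark}
The threshold has a simple explanation. Changing the law of $\omega_1,\dots,\omega_n$ at an entropy cost $H$ can displace $W_n$ by about $\sqrt{\kappa_nH}$ in $L^2(\mu)$, and by no more. Up to time $n$ there are about $\log n$ essentially independent time scales, so events of cost $H\approx\log\log n$ do occur. The two halves of the paper prove the two halves of this statement.
\end{remark}

\begin{remark}
The paper~\cite{HS} allows dependent, non-stationary noise and non-invariant measures, and it gives rates. Our almost sure results use independence and the common invariant measure, so they do not contain those of~\cite{HS}. For stationary dependent noise and fiberwise centering we prove only a version in probability; see Appendix~\ref{app:centering}.
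\end{remark}

\medskip
Earlier quenched CLTs for random maps mostly rest on one of two kinds of sufficient conditions. The first is mixing along almost every sequence of maps, as in Kifer~\cite{Kifer}, Dragi\v{c}evi\'c et al.~\cite{DFGV} and, recently, Auer~\cite{Auer}. The second is quantitative information on the \emph{two-point motion} $(x,y)\mapsto(T_ax,T_ay)$, which is used through a second moment estimate, as in Bolthausen--Sznitman~\cite{BS}. See Dolgopyat--Kaloshin--Koralov~\cite{DKK}, Ayyer--Liverani--Stenlund~\cite{ALS}, Aimino--Nicol--Vaienti~\cite{ANV}, and Abdelkader--Aimino~\cite{AA}, who examine when a non-random centering is possible. The two general theorems closest to ours are of the second kind. Conze and Le Borgne~\cite{CLB} assume a spectral gap for the two-point motion and $f\in L^p$, $p>2$; Corollary~\ref{cor:correlations} contains their result. DeWitt and Dolgopyat~\cite{DD} assume annealed exponential mixing and an annealed CLT with a polynomial rate, both for the two-point motion; they do not need (SA2). To our knowledge, no necessary and sufficient condition was known in our setting, even with a spectral gap.

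Convergence in probability is much easier. In particular, Erschler and Ozawa~\cite{EO} showed, for harmonic Hilbert space cocycles $b$ over a symmetric random walk $(X_n)$, that convergence in probability of $\|b(X_n)\|^2/n$ to a constant is governed by weak mixing. They use averaged covariance operators like our $A_n$ below. We also borrow Marton's idea~\cite{Marton} of bounding the probability of an event by conditioning on it and estimating relative entropy, as well as Cram\'er's change of measure. Top eigenvalues of covariance operators play a related role in Sudakov's theorem on typical projections~\cite{Sudakov}.

\medskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:zero} proves that $\Lambda=0$ is sufficient, and Section~\ref{sec:positive} that it is necessary. The two are combined into the main result, Theorem~\ref{thm:main}, in Section~\ref{sec:main}, where we also give a criterion in terms of pair correlations and treat vector-valued observables. Appendix~\ref{app:analytic} contains the real-analytic example. In Appendix~\ref{app:single} the criterion is computed for random iteration of a single map. Appendix~\ref{app:centering} concerns fiberwise centering.

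\section{The case $\Lambda=0$}\label{sec:zero}

All our statements are homogeneous in $f$. In Sections~\ref{sec:zero} and~\ref{sec:positive} we therefore assume $\|u\|\le\frac12$.

\subsection{A Markov chain in a random environment}
The two cases of (SA2) can be treated together. In the forward case let $K_a(x,\cdot)=\delta_{T_ax}$. In the backward case let $K_a(y,\cdot)$ be the conditional law of $x\sim\mu$ given $T_ax=y$. A jointly measurable version is obtained by disintegrating $\bP_0\otimes\mu$, after discarding a null set of letters $a$. In both cases $K_a$ is a Markov kernel preserving $\mu$, hence a contraction of $L^2(\mu)$. With $K=\int K_a\,\rd\bP_0(a)$ we have $f=u-Ku$.

Given $\omega$, let $\bfP_\omega$ be the law of the chain with $x_0\sim\mu$ and $x_k\sim K_{\omega_k}(x_{k-1},\cdot)$. We write $\bfE_\omega$ and $\|\cdot\|_\omega$ for its expectation and $L^2$ norm, and $\bfP$ for the joint law of $\omega\sim\bP$ and the chain. We shall use repeatedly that \emph{each $x_k$ has law $\mu$ under every $\bfP_\omega$}. Set
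\[
\cG_k=\sigma(\omega_1,\dots,\omega_k,x_0,\dots,x_k),\qquad d_k=u(x_k)-Ku(x_{k-1}),\qquad M_m=\sum_{k=1}^md_k .
\]
Under $\bfP$, the sequence $(x_k)$ is a stationary ergodic Markov chain with operator $K$, and $(M_m)$ is a $(\cG_m)$-martingale. Also $\|d_k\|_\omega\le1$.

In the forward case $(x_k)$ is the orbit of $x_0$, and
\[
S_m=M_m+u(x_0)-u(x_m).
\]
In the backward case $(x_n,x_{n-1},\dots,x_0)$ is the orbit of $x_n\sim\mu$ under the reversed word $(\omega_n,\dots,\omega_1)$, and the Birkhoff sums along it are
\[
S_m=M_n-M_{n-m}+Ku(x_{n-m})-Ku(x_n),\qquad 0\le m\le n.
\]
Reversing a word preserves its law. Thus, whenever we estimate the probability of an event at a fixed time $n$, we may and do realize $\sW_n$ on the chain by these formulas.

For $g\in L^2(\mu)$ and $c>0$ we have $\bfE_\omega\max_{k\le n}g(x_k)^2\le c^2+(n+1)\mu(g^21_{|g|>c})$. Hence, uniformly in $\omega$,
\begin{equation}\label{eq:max}
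\bfE_\omega\max_{k\le n}g(x_k)^2=o(n).
\end{equation}
This controls the boundary terms above. Moreover $\|S_n-M_n\|_\omega\le1$, so $\sigma^2=\bfE_{\bfP}\,d_1^2$.

For a letter $a$ and a word $w=(w_1,\dots,w_n)$ define
\[
D_a=K_au-Ku,\qquad D_w=\sum_{k=1}^nK_{w_1}\cdots K_{w_{k-1}}D_{w_k}.
\]
Then $\|D_a\|\le1$, $\int D_a\,\rd\bP_0(a)=0$, and $\bfE_\omega[M_n\mid x_0]=D_{(\omega_1,\dots,\omega_n)}(x_0)$. For a bounded operator $R$ on $L^2(\mu)$ put
\[
\Psi R=\int K_aRK_a^*\,\rd\bP_0(a).
\]
The map $\Psi$ preserves positivity and does not increase the operator norm $\|\cdot\|$ or the Hilbert--Schmidt norm $\|\cdot\|_\HS$. Write $g\otimes g$ for the operator $\langle g,\cdot\rangle g$, and define
\begin{equation}\label{eq:An}
A_n=\frac1n\int D_w\otimes D_w\,\rd\bP_0^n(w)=\frac1n\sum_{k=0}^{n-1}\Psi^kA_1,
\qquad \lambda_n=\|A_n\| .
\end{equation}
The cross terms vanish because $D_a$ is centered. Each $A_n$ is nonnegative and has trace at most $1$.

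\begin{lem}\label{lem:lambda}
We have $|\sqrt{\kappa_n}-\sqrt{\lambda_n}|\le n^{-1/2}$, so $\Lambda=\limsup_n\lambda_n\log\log n$. Furthermore, $\lambda_n\le\lambda_m$ if $m$ divides $n$, and $\lambda_n\le2\lambda_m$ if $m\le n$.
\end{lem}

\begin{proof}
The numbers $n\kappa_n$ and $n\lambda_n$ are the suprema over $\|g\|\le1$ of $\bE(\bfE_\omega[g(x_0)S_n])^2$ and $\bE(\bfE_\omega[g(x_0)M_n])^2$, respectively. This gives the first claim. The identity $(n+m)A_{n+m}=nA_n+m\Psi^nA_m$ shows that $n\lambda_n$ is non-decreasing and subadditive, which gives the rest.
\end{proof}

\subsection{Changing the law of the noise}
Let $\bQ$ be a law of $(\omega_1,\dots,\omega_n)$ whose relative entropy with respect to $\bP_0^n$ is at most $H$. Let $\bfQ$ be the joint law of $\omega\sim\bQ$ and the chain, the latter still having conditional law $\bfP_\omega$. Let $q_k$ be the conditional density of $\omega_k$ given $\omega_1,\dots,\omega_{k-1}$, with respect to $\bP_0$. Define
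\begin{equation}\label{eq:drift}
h_k=\int D_a\,q_k(a)\,\rd\bP_0(a),\qquad \Delta_m=\sum_{k=1}^mh_k(x_{k-1}),\qquad \tilde M_m=M_m-\Delta_m .
\end{equation}
Given $\omega_1,\dots,\omega_{k-1}$, the points $x_0,\dots,x_{k-1}$ are independent of the later letters. Therefore $\bfE_\bfQ[d_k\mid\cG_{k-1}]=h_k(x_{k-1})$, and $\tilde M$ is a $\bfQ$-martingale.

We use two standard facts about entropy. By the chain rule, the expected conditional relative entropies of consecutive blocks of letters add up to at most $H$. By Pinsker's inequality, $(\int|q-1|)^2\le2\int q\log q$ for every probability density $q$. Since $\|h_k\|\le\int|q_k-1|\,\rd\bP_0$, they give
\begin{equation}\label{eq:hk}
\sum_{k=1}^n\bfE_\bfQ\,h_k(x_{k-1})^2=\sum_{k=1}^n\bE_\bQ\|h_k\|^2\le2H .
\end{equation}

We also need the martingale invariance principle in the following form.

\begin{thm}[{see \cite[Theorem~7.1.4]{EK}}]\label{thm:mart}
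For each $n$ let $(\zeta_{n,k})_{k\le n}$ be martingale differences. Suppose that $E\max_k|\zeta_{n,k}|\to0$, and that $\sum_{k\le nt}\zeta_{n,k}^2\to\sigma^2t$ in probability for each $t\in[0,1]$. Then the polygonal partial sum process converges in law to $\sigma\sB$.
\end{thm}

\begin{lem}\label{lem:robust}
Let $n\to\infty$ along any sequence, with $\bQ$ depending on $n$ and $H=o(n)$. Under $\bfQ$ the following hold.
\begin{enumerate}[(i)]
\item The polygonal path through the points $(m/n,\tilde M_m/\sqrt n)$ converges in law to $\sigma\sB$.
\item $\bfE_\bfQ\tilde M_n^2/n\to\sigma^2$, and the variables $\max_{m\le n}\tilde M_m^2/n$ are uniformly integrable.
\item For uniformly bounded complex functions $g_n$ on $X$,
\[
\bfE_\bfQ\bigl[g_n(x_0)e^{i\tilde M_n/\sqrt n}\bigr]-\mu(g_n)e^{-\sigma^2/2}\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $b\ge1$ and let
\[
e_b(\omega_1,\dots,\omega_b)=\bfE_\omega\Bigl|\frac1b\sum_{k=1}^bd_k^2-\sigma^2\Bigr|.
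\]
Then $0\le e_b\le2$, and $\bE e_b\to0$ as $b\to\infty$ by the ergodic theorem. Cut the word into blocks of length $b$, and let $H_i$ be the expected conditional relative entropy of the $i$th block. By Pinsker's inequality, the $\bQ$-expectation of $e_b$ evaluated on this block is at most $\bE e_b+2\sqrt{2H_i}$. Given $\omega$, the chain starts each block with law $\mu$. Summing over the blocks and using the Cauchy--Schwarz inequality, we get for $m\le n$
\[
\bfE_\bfQ\Bigl|\sum_{k=1}^md_k^2-m\sigma^2\Bigr|\le n\,\bE e_b+\sqrt{8nbH}+2b .
\]
As $b$ is arbitrary, $n^{-1}\sum_{k\le nt}d_k^2\to\sigma^2t$ in $L^1(\bfQ)$. By~\eqref{eq:max}, $\bfE_\bfQ\max_{k\le n}d_k^2=o(n)$. By~\eqref{eq:hk}, both facts remain true with $d_k-h_k(x_{k-1})$ in place of $d_k$. Theorem~\ref{thm:mart} now gives (i), and we also obtain $\bfE_\bfQ\tilde M_n^2/n\to\sigma^2$.

Convergence in law and convergence of second moments make $\tilde M_n^2/n$ uniformly integrable. Doob's $L^2$ inequality for the submartingales $(|\tilde M_m|-c\sqrt n)_+$ transfers this property to the maximum. This proves (ii).

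By linearity it suffices to prove (iii) when $1\le g_n\le C$. Under the measure with density $g_n(x_0)/\mu(g_n)$ with respect to $\bfQ$, the process $\tilde M$ is still a martingale, and the hypotheses of Theorem~\ref{thm:mart} still hold. This gives (iii).
\end{proof}

Thus a change of the noise of sublinear entropy acts only through the drift $\Delta$. The estimate~\eqref{eq:hk} bounds the drift by $\sqrt{2nH}$, which is too crude. The next lemma gains a factor $\sqrt{\lambda_\ell}$.

\begin{lem}\label{lem:drift}
Let $\bQ=\bP(\,\cdot\mid E)$, where $E$ depends on $\omega_1,\dots,\omega_n$ and $\bP(E)\ge e^{-H}$, $H\ge1$. If $\ell$ divides $n$, then
\[
\Bigl\|\max_{m\le n}|\Delta_m|\Bigr\|_{L^2(\bfQ)}\le C\bigl(\sqrt{n\lambda_\ell H}+\ell H\bigr)
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
The density $L$ of $\bQ$ is at most $e^H$, so the relative entropy is at most $H$. Cut the word into $n/\ell$ blocks of length $\ell$. Let $p_i$ be the conditional density of the $i$th block given the earlier ones, and put
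\[
\eta_i^2=\int(\sqrt{p_i}-1)^2\,\rd\bP_0^\ell,\qquad Y=\sum_i\eta_i^2,\qquad G_i=\int D_w\,p_i(w)\,\rd\bP_0^\ell(w).
\]
Given the earlier blocks, the $\bQ$-expectation of $p_i^{-1/2}$ evaluated on the $i$th block is $1-\eta_i^2/2\le e^{-\eta_i^2/2}$. Therefore $\bE_\bQ[L^{-1/2}e^{Y/2}]\le1$. It follows that $\bQ(Y>H+t)\le e^{-t/2}$ for $t\ge0$, and hence
\begin{equation}\label{eq:Y}
\|Y\|_{L^2(\bQ)}\le H+3 .
\end{equation}

If $\|g\|\le1$, the function $w\mapsto\langle g,D_w\rangle$ on $\Omega_0^\ell$ is centered, is bounded by $\ell$, and has second moment at most $\ell\lambda_\ell$. Integrating it against $p_i-1=2(\sqrt{p_i}-1)+(\sqrt{p_i}-1)^2$ gives
\[
\|G_i\|\le2\sqrt{\ell\lambda_\ell}\,\eta_i+\ell\eta_i^2 .
\]
Consequently,
\begin{equation}\label{eq:Gi}
\Bigl\|\sum_i|G_i(x_{(i-1)\ell})|\Bigr\|_\omega\le\sum_i\|G_i\|\le2\sqrt{n\lambda_\ell Y}+\ell Y .
\end{equation}

Now $G_i(x_{(i-1)\ell})$ is the $\bfQ$-conditional expectation, given $\cG_{(i-1)\ell}$, of the increment of $M$ over the $i$th block. Since $\tilde M$ is a martingale, it is also that of the increment of $\Delta$. Let $U_i$ be the sum of $|h_k(x_{k-1})|$ over the $i$th block. Then
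\[
\max_{m\le n}|\Delta_m|\le\sum_i|G_i(x_{(i-1)\ell})|+\max_j\Bigl|\Delta_{j\ell}-\sum_{i\le j}G_i(x_{(i-1)\ell})\Bigr|+\max_iU_i .
\]
By~\eqref{eq:hk}, $\sum_i\bfE_\bfQ U_i^2\le2\ell H$. Thus the last term has $L^2(\bfQ)$ norm at most $\sqrt{2\ell H}$. The middle term is the maximum of a martingale whose $i$th increment has second moment at most $\bfE_\bfQ U_i^2$. By Doob's inequality its norm is at most $2\sqrt{2\ell H}$. The first term is controlled by~\eqref{eq:Y} and~\eqref{eq:Gi}.
\end{proof}

We can now prove sufficiency.

\begin{thm}\label{thm:suff}
If $\Lambda=0$, then $\rho_n\to0$ almost surely. If $\kappa_n\to0$, then $\rho_n\to0$ in probability.
\end{thm}

\begin{proof}
Let $n=16^j$ and $\ell=2^j$. Let $H_n\to\infty$ satisfy $H_n\le\log n$ and $\lambda_\ell H_n\to0$. Such a sequence exists if $\kappa_n\to0$. If $\Lambda=0$, we take $H_n=2\log\log n$.

Let $F:C[0,1]\to\bR$ be continuous with $|F|\le C(1+\|\cdot\|_\infty^2)$, let $\ve>0$, and put
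\[
E_n=\{\omega:\mu(F(\sW_n))>EF(\sigma\sB)+\ve\}.
\]
We claim that $\bP(E_n)<e^{-H_n}$ for all large $j$. Otherwise, take $\bQ=\bP(\,\cdot\mid E_n)$ along a subsequence on which this fails. Lemma~\ref{lem:drift} shows that $\max_m|\Delta_m|/\sqrt n\to0$ in $L^2(\bfQ)$. By Lemma~\ref{lem:robust} and~\eqref{eq:max}, the path $\sW_n$ converges in law to $\sigma\sB$ under $\bfQ$, and $\|\sW_n\|_\infty^2$ is uniformly integrable. In the backward case we use here that $\sB(1)-\sB(1-t)$ is a Brownian motion. Hence $\bE_\bQ\,\mu(F(\sW_n))\to EF(\sigma\sB)$. This contradicts $\bQ(E_n)=1$, and the claim follows.

Apply the claim to $\pm F$, where $F$ runs through $\|\cdot\|_\infty^2$ and a countable convergence-determining family of bounded continuous functions. We find that $\rho_{16^j}\to0$ in probability. If $\Lambda=0$, then $\sum_je^{-H_{16^j}}<\infty$, and the convergence is almost sure.

Finally, for $n/16\le m\le n$ we have $\sW_m(t)=\sqrt{n/m}\,\sW_n(tm/n)$. This rescaling is $4$-Lipschitz on $C[0,1]$ and preserves the law of $\sigma\sB$. Therefore $\rho_m\le4\rho_n$.
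\end{proof}

\section{The case $\Lambda>0$}\label{sec:positive}

We now look for a change of the noise which has small entropy and produces a drift of order $\sqrt n$. The difficulty is that changing a letter moves the whole subsequent orbit, so the individual pushes need not add up. We overcome it by locating many time scales on which the operators $A_n$ are almost invariant under $\Psi$.

Fix $s>0$. Call an integer $J$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\theta:=\lambda_{2^J}\ge\frac{100s^2}{\log J}.
\end{equation}
By Lemma~\ref{lem:lambda}, there are infinitely many admissible $J$ when $s^2<\Lambda/200$. Below, $J$ is admissible and large, and constants may depend on $s$.

\subsection{Almost invariant operators}
Let $w=\lceil\log_2J\rceil$. For an integer $j\in[J/2,J-w]$ write
\[
\ell=2^{j-w},\qquad n=2^j,\qquad N=2^{j+w},\qquad A=A_N .
\]
Then $\ell/n=n/N\le1/J$. Lemma~\ref{lem:lambda} and~\eqref{eq:An} give
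\begin{equation}\label{eq:invariant}
\|A\|\ge\theta\qquad\text{and}\qquad\|\Psi^mA-A\|_\HS\le\frac{2m}N\quad(m\ge0).
\end{equation}
Call $j$ \emph{good} if $\|A_\ell-A\|_\HS\le J^{-1/4}$. The next lemma is a simple square function estimate for ergodic averages; compare~\cite{JOR}.

\begin{lem}\label{lem:good}
If $J$ is large, at least $J/4$ values of $j$ are good.
\end{lem}

\begin{proof}
Since $A_{2m}=\frac12(A_m+\Psi^mA_m)$, the parallelogram law gives
\[
\|A_{2m}\|_\HS^2+\|A_{2m}-A_m\|_\HS^2\le\|A_m\|_\HS^2 .
\]
Hence the numbers $\delta_i=\|A_{2^{i+1}}-A_{2^i}\|_\HS$ satisfy $\sum_i\delta_i^2\le1$. Now
\[
\sum_j\|A_{2^{j+w}}-A_{2^{j-w}}\|_\HS^2\le\sum_j2w\sum_{i=j-w}^{j+w-1}\delta_i^2\le4w^2 .
\]
So at most $4w^2J^{1/2}=o(J)$ values of $j$ fail to be good.
\end{proof}

For $v\in L^2(\mu)$ put $v_k=K_{\omega_k}^*\cdots K_{\omega_1}^*v$. Then $\|v_k\|\le\|v\|$, and
\begin{equation}\label{eq:vk}
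\bfE_\omega[v(x_0)g(x_k)]=\langle v_k,g\rangle\qquad(g\in L^2(\mu)).
\end{equation}
The random variable
\[
\Gamma=\frac1n\sum_{k=0}^{n-1}(A_1v_k)(x_k)
\]
will turn out to be the normalized drift. The key point is that it is nearly a non-random function of the initial point.

\begin{lem}\label{lem:Gamma}
If $j$ is good, then $\|\Gamma-(Av)(x_0)\|_{L^2(\bfP)}\le4J^{-1/4}\|v\|$.
\end{lem}

\begin{proof}
For a bounded operator $R$ let $Z_k(R)=(Rv_k)(x_k)$. Then $\|Z_k(R)\|_\omega\le\|R\|\|v\|$, and
\[
\bfE_\bfP[Z_{k+1}(R)\mid\cG_k]=\int(K_aRK_a^*v_k)(x_k)\,\rd\bP_0(a)=Z_k(\Psi R).
\]
Thus the average of $Z_k(A_1)$ over $i\ell\le k<(i+1)\ell$ has conditional expectation $Z_{i\ell}(A_\ell)$ given $\cG_{i\ell}$. By orthogonality of martingale differences,
\[
\Bigl\|\Gamma-\frac\ell n\sum_{i=0}^{n/\ell-1}Z_{i\ell}(A_\ell)\Bigr\|_{L^2(\bfP)}\le\sqrt{\frac\ell n}\,\|v\|\le J^{-1/2}\|v\| .
\]
Replacing $A_\ell$ by $A$ in the sum costs at most $J^{-1/4}\|v\|$.

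It remains to compare $Z_m(A)$, $m\le n$, with $Z_0(A)=(Av)(x_0)$. The map $v\mapsto Z_m(A)-Z_0(A)$ is linear from $L^2(\mu)$ to $L^2(\bfP)$. Expanding the square and summing over an orthonormal basis, we find that its squared Hilbert--Schmidt norm equals
\[
\bE\|AK^*_{\omega_m}\cdots K^*_{\omega_1}\|_\HS^2+\|A\|_\HS^2-2\tr(A\,\Psi^mA).
\]
By~\eqref{eq:invariant}, this is at most $2\tr(A(A-\Psi^mA))\le4m/N\le4/J$. Hence $\|Z_m(A)-Z_0(A)\|_{L^2(\bfP)}\le2J^{-1/2}\|v\|$. Adding the three errors proves the lemma.
\end{proof}

Let $V$ be the span of the eigenvectors of $A$ with eigenvalue greater than $\theta/2$. It is finite-dimensional and, by~\eqref{eq:invariant}, non-zero. A drift in the direction of any unit vector of $V$ will change the variance. In order to change the distribution too, we need a vector which is not concentrated on a small set. This is the only use of the spectral gap in the proof.

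\begin{lem}\label{lem:spread}
If $P$ has a spectral gap and $J$ is large, then $V$ contains a unit vector $y$ with $\mu(\frac18\le|y|\le8)\ge\frac1{16}$.
\end{lem}

\begin{proof}
Choose $m$ so that $P^m$, and hence $K^m$, has norm at most $\frac12$ on mean-zero functions. Write $B=(A-\frac\theta2I)_+=\sum_ib_i\,e_i\otimes e_i$, where $(e_i)$ is an orthonormal basis of $V$. Then $\|B\|_\HS\ge\theta/2$. Since $B\ge A-\frac\theta2I$ and $\Psi^mI\le I$, we have $\Psi^mB\ge\Psi^mA-\frac\theta2I$. Together with~\eqref{eq:invariant}, this gives
\[
\tr(B\,\Psi^mB)\ge\tr\bigl(B(A-\tfrac\theta2I)\bigr)-\frac{2m}N\|B\|_\HS\ge\Bigl(1-\frac{4m}{N\theta}\Bigr)\|B\|_\HS^2 .
\]
Let $B(x,z)=\sum_ib_ie_i(x)e_i(z)$ be the kernel of $B$, and put $\psi(x)=\|B(x,\cdot)\|/\|B\|_\HS$. Thus $\|\psi\|=1$. If $K'$ is a Markov kernel preserving $\mu$, then
\[
\|(K'BK'^*)(x,\cdot)\|=\Bigl\|\int K'[B(x',\cdot)]\,K'(x,\rd x')\Bigr\|\le\|B\|_\HS\,K'\psi(x).
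\]
Take $K'=K_{\omega_1}\cdots K_{\omega_m}$, apply the Cauchy--Schwarz inequality in the second variable, and average over $\omega$. The result is
\[
\frac{\tr(B\,\Psi^mB)}{\|B\|_\HS^2}\le\langle\psi,K^m\psi\rangle\le1-\tfrac12\Var_\mu\psi .
\]
Therefore $\Var_\mu\psi\le8m/(N\theta)$, which tends to zero as $J\to\infty$. In particular $\mu(\psi)\ge\sqrt3/2$ for large $J$.

Let $y=\sum_i\pm b_ie_i/\|B\|_\HS$ with independent fair signs. This is a unit vector of $V$. For fixed $x$, the variable $y(x)$ has second moment $\psi(x)^2$ and fourth moment at most $3\psi(x)^4$. By H\"older's inequality its first absolute moment is at least $\psi(x)/\sqrt3$. So some choice of signs gives $\mu(|y|)\ge\frac12$. The sets $\{|y|<\frac18\}$ and $\{|y|>8\}$ each contribute at most $\frac18$ to this integral. By the Cauchy--Schwarz inequality, the remaining set has measure at least $\frac1{16}$.
\end{proof}

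\subsection{Lower bounds for deviations}
Write $\phi_n(\omega)=\mu(\cos W_n)$.

\begin{prop}\label{prop:lower}
There is $c>0$ such that, for all large admissible $J$ and all good $j$, with $n=2^j$,
\begin{equation}\label{eq:lower1}
\bP\bigl(\sigma_n^2\ge\sigma^2+\tfrac12s^2\bigr)\ge c\,e^{-2s^2/\theta}.
\end{equation}
If $P$ has a spectral gap and $s\le\frac14$, there are $c,\delta>0$ such that also
\begin{equation}\label{eq:lower2}
\bP\bigl(\phi_n\le e^{-\sigma^2/2}-\delta\bigr)\ge c\,e^{-2s^2/\theta}.
\end{equation}
\end{prop}

\begin{proof}
Let $y\in V$ be a unit vector, chosen by Lemma~\ref{lem:spread} if there is a spectral gap. Let $v\in V$ solve $Av=sy$. Then
\[
\|v\|\le\frac{2s}\theta=O(\log J),\qquad\langle v,Av\rangle\le\frac{2s^2}\theta .
\]
Put $H=1+2s^2/\theta$. By~\eqref{eq:admissible}, $e^H\le eJ^{1/50}$.

\emph{The change of measure.} Define
\[
\xi_k(a)=\frac{\langle v_{k-1},D_a\rangle}{\sqrt n},\qquad \beta_k=\int\xi_k^2\,\rd\bP_0=\frac1n\langle v_{k-1},A_1v_{k-1}\rangle .
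\]
Let $\chi_k$ be the indicator of $\{\beta_1+\dots+\beta_k\le H\}$. All of these depend on $\omega$ only through $\omega_1,\dots,\omega_{k-1}$. The function $\xi_k$ is centered, and $|\xi_k|\le\frac12$ for large $J$, since $n\ge2^{J/2}$. Hence the conditional densities
\[
q_k=1+\chi_k\xi_k
\]
define a law $\bQ$ with density $L=\prod_{k\le n}q_k(\omega_k)$. The products $\prod_{k\le m}q_k(\omega_k)^2e^{-\chi_k\beta_k}$ form a $\bP$-supermartingale, and $\sum_k\chi_k\beta_k\le H$. So $\bE L^2\le e^H$. By Jensen's inequality the relative entropy of $\bQ$ is at most $H$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\bQ(E)^2\le e^H\,\bP(E)\qquad\text{for every event }E .
\end{equation}

\emph{The drift.} In the notation of~\eqref{eq:drift}, $h_k=n^{-1/2}\chi_kA_1v_{k-1}$. Let
\[
G=\{\omega:\|\Gamma-sy(x_0)\|_\omega\le J^{-1/16}\}.
\]
For large $J$, Lemma~\ref{lem:Gamma} and Markov's inequality give $\bP(G^c)\le J^{-1/4}$. Then~\eqref{eq:CS} gives $\bQ(G^c)\le J^{-1/10}$. On $G$ we have, by~\eqref{eq:vk},
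\[
\sum_{k=1}^n\beta_k=\bfE_\omega[v(x_0)\Gamma]\le\langle v,Av\rangle+J^{-1/16}\|v\|\le H .
\]
So on $G$ all the $\chi_k$ equal $1$, and $\Delta_n/\sqrt n=\Gamma$. For every $\omega$ we have $\|\Delta_n/\sqrt n\|_\omega\le\|v\|$. It follows that
\[
\bfE_\bfQ\Bigl|\frac{\Delta_n}{\sqrt n}-sy(x_0)\Bigr|^2\le J^{-1/8}+(\|v\|+s)^2J^{-1/10}\to0 .
\]
We have shown that
\begin{equation}\label{eq:shifted}
W_n=\frac{\tilde M_n}{\sqrt n}+s\,y(x_0)+r_n,\qquad\bfE_\bfQ\,r_n^2\to0 .
\end{equation}

\emph{The variance.} Consider any sequence of admissible $J\to\infty$ with any choice of good $j$. Lemma~\ref{lem:robust} applies along it. Since $\tilde M_n$ is orthogonal to $y(x_0)$, we get $\bE_\bQ\sigma_n^2\to\sigma^2+s^2$. The bound
\[
\sigma_n^2\le3\bigl(\bfE_\omega\tilde M_n^2/n+s^2+\bfE_\omega r_n^2\bigr)
\]
shows that $\sigma_n^2$ is uniformly integrable under $\bQ$. Hence $\bQ(\sigma_n^2\ge\sigma^2+\frac12s^2)$ cannot tend to zero. As the sequence was arbitrary, this probability is bounded below for all large admissible $J$ and all good $j$. Now~\eqref{eq:lower1} follows from~\eqref{eq:CS}.

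\emph{The distribution.} By~\eqref{eq:shifted} and Lemma~\ref{lem:robust}(iii), applied to $g_n=e^{isy}$,
\[
\bE_\bQ\phi_n=e^{-\sigma^2/2}\mu(\cos sy)+o(1).
\]
If $y$ is as in Lemma~\ref{lem:spread} and $s\le\frac14$, then $\mu(\cos sy)\le1-\frac1{16}(1-\cos\frac s8)$. Thus $\bE_\bQ\phi_n\le e^{-\sigma^2/2}-2\delta$ for some $\delta>0$ and all large $J$. Since $|\phi_n|\le1$, this forces $\bQ(\phi_n\le e^{-\sigma^2/2}-\delta)\ge\delta/2$. Another application of~\eqref{eq:CS} gives~\eqref{eq:lower2}.
\end{proof}

This leads to necessity.

\begin{thm}\label{thm:nec}
Suppose $0<\Lambda\le\infty$. Then, almost surely,
\begin{equation}\label{eq:oscillation}
\liminf_{n\to\infty}\sigma_n^2\le\sigma^2\qquad\text{and}\qquad\limsup_{n\to\infty}\sigma_n^2\ge\sigma^2+\frac\Lambda{400}.
\end{equation}
If $P$ has a spectral gap, then for almost every $\omega$ the law of $W_n$ under $\mu$ has no weak limit.
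\end{thm}

\begin{proof}
In this proof we work with the original compositions. The cocycle identity reads
\begin{equation}\label{eq:cocycle}
S_{m+n}(\omega)-S_m(\omega)=S_n(\tau^m\omega)\circ\varphi(m,\omega).
\end{equation}
Taking $m=1$ and using $\|S_n\|\le n\|f\|$, we get $\|W_{n+1}(\omega)-W_n(\tau\omega)\circ T_{\omega_1}\|\to0$. So $\liminf\sigma_n^2$ and $\limsup\phi_n$ are $\tau$-invariant, hence almost surely constant. By Lemma~\ref{lem:robust} with $\bQ=\bP$, we have $\bE\sigma_n^2\to\sigma^2$ and $\bE\phi_n\to e^{-\sigma^2/2}$. Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
\liminf\sigma_n^2\le\sigma^2\qquad\text{and}\qquad\limsup\phi_n\ge e^{-\sigma^2/2}\qquad\text{almost surely.}
\end{equation}

Let $s^2<\Lambda/200$, and let $E_n$ be the event in~\eqref{eq:lower1}. By Lemma~\ref{lem:good} and Proposition~\ref{prop:lower}, $\sum_{j\le J}\bP(E_{2^j})\ge\frac c4J^{49/50}$ for infinitely many $J$. So $\sum_j\bP(E_{2^j})=\infty$. Given an integer $r\ge1$, choose a residue $r_0$ such that $\sum_i\bP(E_{n_i})=\infty$ for $n_i=2^{r_0+ri}$. Put $m_i=n_1+\dots+n_i$. The events $\{\tau^{m_{i-1}}\omega\in E_{n_i}\}$ depend on disjoint sets of letters, so infinitely many of them occur almost surely. By~\eqref{eq:cocycle}, $W_{n_i}(\tau^{m_{i-1}}\omega)$ has the same law under $\mu$ as
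\begin{equation}\label{eq:block}
\sqrt{1+t_i}\,W_{m_i}(\omega)-\sqrt{t_i}\,W_{m_{i-1}}(\omega),\qquad t_i=\frac{m_{i-1}}{n_i}\le2^{1-r}.
\end{equation}
Consequently, almost surely,
\[
\sqrt{\sigma^2+\tfrac12s^2}\le\bigl(\sqrt{1+2^{1-r}}+\sqrt{2^{1-r}}\bigr)\limsup\sigma_n .
\]
Letting $r\to\infty$ and then $s^2\uparrow\Lambda/200$ proves~\eqref{eq:oscillation}.

If there is a spectral gap, take in addition $s\le\frac14$ and repeat the argument with the events in~\eqref{eq:lower2}. Suppose that the laws of $W_n(\omega)$ converge, so that they are tight. Then the $\mu$-integral of the cosine of~\eqref{eq:block} differs from $\phi_{m_i}(\omega)$ by an amount tending to zero as $r\to\infty$, uniformly in $i$. Outside a null set of such $\omega$ we therefore have $\liminf\phi_n\le e^{-\sigma^2/2}-\delta$. Since $\phi_n(\omega)$ converges, this is incompatible with~\eqref{eq:Fatou}.
\end{proof}

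\section{Conclusions}\label{sec:main}

\subsection{Main result and consequences}
Recall that $\kappa_n$ and $\Lambda$ are defined in~\eqref{eq:kappa}, and that $\sigma^2=\lim_n\bE\sigma_n^2$.

\begin{thm}\label{thm:main}
Assume (SA1) and (SA2). The following are equivalent.
\begin{enumerate}[(a)]
\item $\kappa_n=o(1/\log\log n)$.
\item The quenched variance $\sigma_n^2(\omega)$ converges on a set of $\omega$ of positive probability.
\item $\sigma_n^2\to\sigma^2$ almost surely.
\item The quenched invariance principle holds: $\rho_n\to0$ almost surely.
\end{enumerate}
If $P$ has a spectral gap, then (SA2) holds for every mean-zero $f\in L^2(\mu)$, and (a)--(d) are also equivalent to each of the following.
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item The law of $W_n$ under $\mu$ converges weakly on a set of $\omega$ of positive probability.
\item The quenched CLT holds: the law of $W_n$ under $\mu$ tends to $\cN(0,\sigma^2)$ almost surely.
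\end{enumerate}
If almost sure convergence is replaced by convergence in probability, then (c), (d) and, in the presence of a spectral gap, (f) are each equivalent to $\kappa_n\to0$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:suff} gives (a)$\Rightarrow$(d). The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) and (d)$\Rightarrow$(f)$\Rightarrow$(e) are immediate. Theorem~\ref{thm:nec} gives (b)$\Rightarrow$(a) and, with a spectral gap, (e)$\Rightarrow$(a).

If $\kappa_n\to0$, the convergence in probability follows from Theorem~\ref{thm:suff}. Otherwise $\inf_n\lambda_n>0$ by Lemma~\ref{lem:lambda}. Then, for $s=\frac14$, every large $J$ is admissible, and the right sides of~\eqref{eq:lower1} and~\eqref{eq:lower2} are bounded away from zero. So the convergence in probability fails.
\end{proof}

The criterion can be checked from pair correlations. For $g\in L^2(\mu)$ put
\[
\gamma_n(g)=\frac1n\sum_{k=0}^{n-1}\bE\bigl[\mu(g\cdot g\circ\varphi(k,\omega))^2\bigr].
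\]
This is the Ces\`aro average of the annealed autocorrelation of $g(x)g(y)$ under the two-point motion. In~\cite{HS} the quenched correlations are required to be summable, uniformly in $\omega$. In our setting, decay like a power of $\log\log n$, in mean square and on average, is enough.

\begin{cor}\label{cor:correlations}
Assume (SA1) and (SA2). The quenched invariance principle holds under either of the following conditions.
\begin{enumerate}[(i)]
\item $\gamma_n(u)=o((\log\log n)^{-2})$.
\item For some $p>1$, $\|K^jf\|=O(j^{-p})$ and $\gamma_n(f)=o((\log\log n)^{-2p/(p-1)})$. Here $K=P$ in the forward case and $K=P^*$ in the backward case.
\end{enumerate}
In particular, it holds for every mean-zero $f\in L^2(\mu)$ if the two-point motion has a spectral gap. If the two-point motion is merely ergodic, then $\rho_n\to0$ in probability.
\end{cor}

\begin{proof}
Define a seminorm by
\[
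|g|_n^2=\Bigl\|\frac1n\sum_{k<n}\Psi^k(g\otimes g)\Bigr\|=\sup_{\|v\|\le1}\frac1n\sum_{k<n}\bE\bigl(\bfE_\omega[v(x_0)g(x_k)]\bigr)^2 .
\]
For fixed $\omega$ and $\|v\|\le1$, the sum $\sum_{k<n}(\bfE_\omega[v(x_0)g(x_k)])^2$ is at most the operator norm of the Gram matrix $(\bfE_\omega[g(x_j)g(x_k)])_{j,k<n}$. Bounding this by the Hilbert--Schmidt norm gives $|g|_n^2\le\sqrt{2\gamma_n(g)}$. Since $A_1\le\Psi(u\otimes u)$, we have $\lambda_n\le|u|_n^2$. This proves (i).

A spectral gap for the two-point motion implies one for $P$, and gives $\gamma_n(u)=O(1/n)$. Ergodicity of the two-point motion gives $\gamma_n(u)\to0$, by the mean ergodic theorem. The last two claims follow.

For (ii), note that $|g|_n\le\|g\|$, and that $|Kg|_n\le|g|_n$ because $Kg\otimes Kg\le\Psi(g\otimes g)$. From $u=\sum_{j\ge0}K^jf$ we get $|u|_n\le m|f|_n+Cm^{1-p}$ for all $m\ge1$. Optimizing over $m$ yields $|u|_n\le C|f|_n^{1-1/p}$. Thus $\lambda_n\le C\gamma_n(f)^{(p-1)/(2p)}=o(1/\log\log n)$.
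\end{proof}

Ergodicity of the two-point motion does not suffice for almost sure convergence, even for real-analytic systems with a spectral gap; see Proposition~\ref{prop:analytic}.

\subsection{Vector-valued observables}
Let $f:X\to\bR^d$, and suppose that all components satisfy (SA2) in the same time direction. Now $\sigma_n^2$ and $\sigma^2=\lim_n\bE\sigma_n^2$ are covariance matrices.

\begin{cor}
Suppose that each diagonal entry of $\sigma_n^2$ converges with positive probability. Then, almost surely, $\sigma_n^2\to\sigma^2$ and the law of $W_n$ under $\mu$ tends to $\cN(0,\sigma^2)$ in $\bR^d$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, each component satisfies (a). Since $\sqrt{\kappa_n}$ is a seminorm of the observable, so does $t\cdot f$ for each $t\in\bR^d$. Thus (c) and (f) hold for $t\cdot f$, simultaneously for all rational vectors $t$. Polarization gives $\sigma_n^2\to\sigma^2$. The characteristic functions of $W_n$ are then equicontinuous and converge at rational points, hence everywhere.
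\end{proof}

\appendix

\section{A real-analytic example}\label{app:analytic}

Let $X=\bT^3$ with Lebesgue measure, and let $\alpha\in(0,1)$ be irrational. Consider the volume-preserving shears
\[
R_1(z)=z+(1,0,\alpha)\sin2\pi z_2,\qquad R_2(z)=z+(0,1,0)\sin2\pi z_1 .
\]
Let $T_a(z)=R_i(z+b)+b'$, where $a=(i,b,b')$ is uniform on $\{1,2\}\times\bT^3\times\bT^3$. Then $Pg=\mu(g)$. So $P$ has a spectral gap, $u=f$, and the terms of $S_n$ are i.i.d.\ under $\bP\otimes\mu$. The annealed process does not depend on $\alpha$. The quenched CLT, however, depends on the arithmetic of $\alpha$.

\begin{prop}\label{prop:analytic}
\begin{enumerate}[(i)]
\item For every irrational $\alpha$ the two-point motion is ergodic. Hence $\rho_n\to0$ in probability for every mean-zero $f\in L^2$.
\item If $\alpha$ is Diophantine, the quenched invariance principle holds for every mean-zero H\"older function.
\item Let $f(z)=\sum_{k\ne0}e^{-|k_1|-|k_2|-|k_3|}e^{2\pi ik\cdot z}$, which is real-analytic. For a residual set of $\alpha$ and almost every $\omega$, the law of $W_n$ under $\mu$ has no weak limit, and $\limsup\sigma_n^2=\infty$.
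\end{enumerate}
\end{prop}

\begin{proof}
We complexify and use the basis $e_k(z)=e^{2\pi ik\cdot z}$, $k\in\bZ^3$. In terms of Bessel functions,
\[
e_k\circ R_1=\sum_{m\in\bZ}\mathrm J_m(2\pi(k_1+\alpha k_3))\,e_{k+(0,m,0)},\qquad
e_k\circ R_2=\sum_{m\in\bZ}\mathrm J_m(2\pi k_2)\,e_{k+(m,0,0)} .
\]
Averaging the conjugates of an operator over all translations leaves only its diagonal part. Hence $\Psi R$ is always diagonal, and its diagonal is obtained from that of $R$ by applying the matrix
\[
p(k,k')=\tfrac12\sum_{i=1}^2|\langle e_k\circ R_i,e_{k'}\rangle|^2 .
\]
This matrix is symmetric and stochastic, conserves $k_3$, and satisfies $p(0,0)=1$. Put $\nu(k)=|\hat f(k)|^2$. Since $A_1=\Psi(f\otimes f)$,
\[
\lambda_n=\max_k\nu_n(k),\qquad\text{where }\ \nu_n=\frac1n\sum_{j=1}^np^j\nu .
\]

Let $\delta_0=1$, and for $q\ne0$ let $\delta_q$ be the distance from $q\alpha$ to $\bZ$. Let $k\ne0$ and $k_3=q$. Then one of the numbers $k_1+\alpha k_3$ and $k_2$, call it $\beta$, satisfies $|\beta|\ge\delta_q$. For the corresponding coordinate vector $\mathbf e$, every point $l$ of the line $k+\bZ\mathbf e$ and every $m$, we have
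\begin{equation}\label{eq:line}
p(l,l+m\mathbf e)\ge\tfrac12\mathrm J_m(2\pi\beta)^2,\qquad\sum_{m\ne0}\mathrm J_m(2\pi\beta)^2=1-\mathrm J_0(2\pi\beta)^2\ge c\,\delta_q^2 .
\end{equation}
We also use the identity
\[
\mathcal D(g):=\langle g,g-pg\rangle_{\ell^2}=\tfrac12\sum_{l,l'}p(l,l')|g(l)-g(l')|^2 .
\]

(i) An invariant function in $L^2(\mu\otimes\mu)$ is the kernel of a Hilbert--Schmidt operator $R=\Psi R$. Then $R$ is diagonal, and its diagonal $g\in\ell^2$ has $\mathcal D(g)=0$. By~\eqref{eq:line}, $g$ is constant along an infinite progression through each $k\ne0$. So $g(k)=0$ for $k\ne0$, and the kernel is constant. Now apply Corollary~\ref{cor:correlations}.

(ii) Let $g$ be the restriction of $\nu_n$ to the plane $k_3=q$. Its total mass is $w_q=\sum_{k_3=q}\nu(k)$. Suppose that its maximum $t>0$ is attained at $k$; then $k\ne0$. Telescoping gives $\mathcal D(g)\le tw_q/n$. For each $m\ne0$, the function $g$ drops to $t/2$ or less within $3w_q/t$ steps along the progression $k,k+m\mathbf e,k+2m\mathbf e,\dots$. By the Cauchy--Schwarz inequality, its squared increments along this progression add up to at least $t^3/(12w_q)$. By~\eqref{eq:line}, $\mathcal D(g)\ge c\,\delta_q^2t^3/(48w_q)$. Comparing the two bounds, we obtain
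\[
\lambda_n\le\sup_q\,w_q\min\Bigl\{1,\frac C{\delta_q\sqrt n}\Bigr\}.
\]
If $f$ is H\"older continuous, $w_q$ decays polynomially in $|q|$. If $\alpha$ is Diophantine, $1/\delta_q$ grows at most polynomially. Then $\lambda_n$ decays polynomially, and Theorem~\ref{thm:main} applies.

(iii) Let $q\ge1$, let $r$ be the integer nearest to $q\alpha$, and let $k=(-r,0,q)$. From $\mathrm J_0(x)^2\ge1-x^2/2$ we get $p(k,k)\ge1-\pi^2\delta_q^2$. Therefore
\[
\lambda_n\ge\tfrac12\nu(k)\ge\tfrac12e^{-4q}\qquad\text{for }n\le\frac1{20\delta_q^2}.
\]
The set of irrational $\alpha$ with $\delta_q<\exp(-\exp(e^{5q}))$ for infinitely many $q\ge1$ is residual. For such $\alpha$ we have $\Lambda=\infty$, and Theorem~\ref{thm:nec} applies.
\end{proof}

\section{Random iteration of a single map}\label{app:single}

The following example shows that the criterion does not require any hyperbolicity. Let $T$ be an ergodic measure-preserving map, and let $T_a$ be $T$ or the identity, each with probability $\frac12$. Let $f=\frac12(u-u\circ T)=u-Pu$ with $u\in L^2(\mu)$. Let $\nu$ be the spectral measure of $f$ under $T$, a measure on $\bT$. Let $\nu^*(r)$ be the supremum of $\nu(I)$ over arcs $I$ of length $r$.

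\begin{prop}
The quenched invariance principle holds if and only if $\nu^*(r)\log\log\frac1r\to0$ as $r\to0$.
\end{prop}

\begin{proof}
Here $D_a=\pm f$. Let $Y_k$ be binomial with parameters $k$ and $\frac12$. Then
\[
nA_n=\sum_{j<n}c_j\,(f\circ T^j)\otimes(f\circ T^j),\qquad c_j=\sum_{k<n}\Pr(Y_k=j)=2\Pr(Y_n>j).
\]
We have $c_j\le2$ for all $j$, and $c_j\ge1$ for $j<n/2$. The norm of $\sum_{j<m}(f\circ T^j)\otimes(f\circ T^j)$ is the supremum of $\int|g|^2\,\rd\nu$ over trigonometric polynomials $g$ with frequencies in $[0,m)$ and $\int_\bT|g|^2=1$. Translates of the Dirichlet kernel show that it is at least $cm\nu^*(1/m)$. It is at most $Cm\nu^*(1/m)$, as one sees by summing the bound $\sup_I|g|^2\le m\int_I|g|^2+2\int_I|gg'|$ over a partition into $m$ equal arcs $I$. Hence $\lambda_n\asymp\nu^*(1/n)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Dependent noise and fiberwise centering}\label{app:centering}

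In this appendix we drop (SA1) and (SA2). For convergence in probability, the variance still decides the CLT, by a much softer argument.

Let $\bP$ be any stationary law on $\Omega_0^\bZ$. Let $\mu_\omega$ be probability measures on $X$ which depend measurably on the past $\omega^-=(\omega_i)_{i\le0}$ only, and which satisfy $(T_{\omega_1})_*\mu_\omega=\mu_{\tau\omega}$. If $x\sim\mu_\omega$, then $z_k=((\tau^k\omega)^-,\varphi(k,\omega)x)$ is a stationary Markov chain. Denote its transition operator by $\mathcal P$. Put $\bar W_n=W_n-\mu_\omega(W_n)$ and $\sigma_n^2=\mu_\omega(\bar W_n^2)$.

\begin{prop}
Suppose that the chain is ergodic, and that $f(x)-\mu_\omega(f)=(u-\mathcal Pu)(\omega^-,x)$ with $u$ square integrable. Let $\sigma^2=\lim_n\bE\sigma_n^2$. Then the law of $\bar W_n$ under $\mu_\omega$ tends to $\cN(0,\sigma^2)$ in probability if and only if $\sigma_n^2\to\sigma^2$ in probability.
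\end{prop}

\begin{proof}
Given $\omega$, sample $x$ and $x'$ independently from $\mu_\omega$, and mark the objects associated with $x'$ by a prime. The pair $(z_k,z_k')$ is a stationary Markov chain. Since $\mu_\omega$ depends only on the past, both $d_k=u(z_k)-\mathcal Pu(z_{k-1})$ and $d_k'$ are martingale differences for its filtration. Apply the martingale CLT on each ergodic component of this chain. It shows that $(\bar W_n,\bar W_n')$ converges in law to a mixture of centered Gaussian vectors, with a random covariance $R$ between the two coordinates. Both variances equal $\sigma^2$, because $(z_k)$ is ergodic.

Suppose that $\sigma_n^2\to\sigma^2$ in probability, and let $E_n=\{\sigma_n^2\le\sigma^2+1\}$. Then $\bP(E_n)\to1$, and Fatou's lemma gives
\[
\sigma^4+2E[R^2]\le\liminf_nE\bigl[1_{E_n}\bar W_n^2\,\bar W_n'^{\,2}\bigr]=\lim_n\bE[1_{E_n}\sigma_n^4]=\sigma^4 .
\]
So $R=0$, and $\bar W_n$ and $\bar W_n'$ are asymptotically independent. Hence, for bounded continuous $g$, the $\bP$-variance of $\mu_\omega(g(\bar W_n))$ tends to zero, while its mean tends to the integral of $g$ against $\cN(0,\sigma^2)$.

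Conversely, $\bar W_n^2$ is uniformly integrable under the annealed law, by the annealed CLT and the convergence $\bE\sigma_n^2\to\sigma^2$. So $\mu_\omega(\min\{\bar W_n^2,c\})$ approximates $\sigma_n^2$ in $L^1(\bP)$ as $c\to\infty$, uniformly in $n$. The CLT in probability therefore implies that $\sigma_n^2\to\sigma^2$ in probability.
\end{proof}

\end{document}
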